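# Normal nodes, cores and weights of $p$-regular partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jantzen–Seitz partitions are the $p$-regular partitions with exactly one normal node. We prescribe instead an arbitrary number of normal nodes of each residue, and determine all $p$-cores and weights which occur, both for $p$-regular partitions and for the fixed points of the Mullineux map. The least weight is a minimum over orientations of a Dynkin diagram. For odd $p$, the one missing weight found by Bessenrodt and Olsson turns out to be the only exception in the whole family. We also count the Mullineux fixed Jantzen–Seitz partitions of given core and weight.

## 1 Introduction

Let $D^\lambda$ be the irreducible representation of $S_n$ in characteristic $p$ labeled by the $p$-regular partition $\lambda$. Kleshchev's branching rules [16] describe its restriction to $S_{n-1}$ in terms of the normal nodes of $\lambda$. We write $\varepsilon_i(\lambda)$ for the number of normal nodes of residue $i$. This number is the multiplicity of the socle as a composition factor of the corresponding block component of the restriction. The restriction is irreducible exactly when $\sum_i\varepsilon_i(\lambda)=1$, and $\lambda$ is then called a Jantzen–Seitz partition, or JS-partition.

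The block of $D^\lambda$ is given by the $p$-core and the weight of $\lambda$. Bessenrodt and Olsson [1] determined the blocks containing a JS-partition: the core must be rectangular or empty, and then every weight occurs. They also treated the fixed points of the Mullineux map, which for odd $p$ label the representations that split on restriction to $A_n$. Here the core must be square or empty, and every even weight occurs, except weight 2 for the largest square.

Foda, Okado and Warnaar [5] and Foda, Leclerc, Okado, Thibon and Welsh [4] counted JS-partitions by branching functions of $\widehat{\mathfrak{sl}}_p$. More generally, branching functions count the partitions for which the $\varepsilon_i$ satisfy given upper bounds [11]. Shchigolev [20, Corollary 5.3] proved that a partition has at least as many normal nodes of each residue as its core. Hu [9], using work of Naito and Sagaki [19], identified the Mullineux fixed partitions with a twisted affine crystal, and Hemmer [8] counted them in each block for arbitrary $p$.

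In this paper we decide, for every vector $a$ and every block, whether the block contains a partition with $\varepsilon(\lambda)=a$, and whether it contains a Mullineux fixed one. To our knowledge neither question has been answered for general $a$.

Section 2 collects the results we use. In section 3 we show that Shchigolev's condition is the only restriction on the core, and that the weights are all integers from an explicit bound onwards (Theorem 3.1). In section 4 we solve the problem for Mullineux fixed partitions (Theorem 4.1). For odd $p$ all even weights from an explicit bound onwards occur, apart from the single exception in [1]. For even $p$ there is a second bound for the other parity. In section 5 we count the Mullineux fixed JS-partitions. For odd $p$ the generating functions are the products in Gordon's identities modulo $p+2$, which explains the exception.

## 2 Preliminaries

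Let $p\ge2$ be any integer, $I=\mathbb Z/p\mathbb Z$ and $\mathbb N=\{0,1,2,\dots\}$. We write $e_i$ for the unit vectors in $\mathbb N^I$, and compare vectors entry by entry.

A *signature* is a word in $+$ and $-$. Deleting adjacent pairs $+-$ as long as possible leaves a word $-^{\varepsilon}+^{\varphi}$. The number $\varepsilon$ is the largest excess of minus signs over plus signs in an initial segment. Two signatures are *equivalent* if they leave the same word. Equivalence respects concatenation, and we shall often use
$$+-+\ \sim\ +,\qquad -+-\ \sim\ -.$$

The node $(r,s)$ has residue $s-r\in I$. The *$i$-signature* of a $p$-regular partition $\lambda$ lists its addable nodes ($+$) and removable nodes ($-$) of residue $i$ from top to bottom. It defines $\varepsilon_i(\lambda)$ and $\varphi_i(\lambda)$, the numbers of normal and conormal nodes of residue $i$. A JS-partition of type $\alpha$ is one with $\varepsilon(\lambda)=e_\alpha$. Only the empty partition has $\varepsilon(\lambda)=0$.

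By [18], the $p$-regular partitions form the crystal of the basic module of $\widehat{\mathfrak{sl}}_p$. Let $\alpha_i,h_i,\Lambda_i$ be the simple roots, simple coroots and fundamental weights, and put $\delta=\sum\alpha_i$ and $\rho=\sum\Lambda_i$. Normalize the invariant form by $(\alpha_i|\alpha_i)=2$ and $(\Lambda_0|\Lambda_0)=0$. If $\lambda$ has $c_i$ nodes of residue $i$, core $\kappa$ and weight $w$, then
$$\operatorname{wt}\lambda=\Lambda_0-\sum c_i\alpha_i=\operatorname{wt}\kappa-w\delta,\qquad
\langle\operatorname{wt}\lambda,h_i\rangle=\varphi_i(\lambda)-\varepsilon_i(\lambda),\qquad
(\operatorname{wt}\lambda|\operatorname{wt}\lambda)=-2w .$$
The vector $\varphi(\lambda)-\varepsilon(\lambda)$ and the core determine each other. A core has no addable and removable nodes of the same residue.

Given a $p$-core $\kappa$ and $a\in\mathbb N^I$, we always put
$$b=a+\varphi(\kappa)-\varepsilon(\kappa),\qquad C=\{i\mid a_i>0\text{ and }b_i>0\}.$$
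A partition with core $\kappa$ and $\varepsilon(\lambda)=a$ has $\varphi(\lambda)=b$. The condition $b\ge0$ is equivalent to $a\ge\varepsilon(\kappa)$. When it holds, every $\lambda$ with core $\kappa$ satisfies
$$\varepsilon_i(\lambda)\le a_i\ \text{ and }\ i\notin C\quad\Longrightarrow\quad\varepsilon_i(\lambda)=a_i, \tag{2.1}$$
because either $a_i=0$, or $b_i=0$ and $\varepsilon_i(\lambda)-a_i=\varphi_i(\lambda)\ge0$.

The Mullineux map is the automorphism of this crystal which replaces each residue $i$ by $-i$ [2, 6]. On cores it is conjugation. Thus a Mullineux fixed partition has a self-conjugate core, and its vector $a=\varepsilon(\lambda)$ is *symmetric*, that is, $a_i=a_{-i}$. For $p=2$ the map is the identity.

For $p\ge3$ put $\ell=\lfloor p/2\rfloor$. For $0\le j\le\ell$ define
$$\beta_j=\begin{cases}\alpha_j&\text{if }j\in\{0,p/2\},\\ 2(\alpha_\ell+\alpha_{\ell+1})&\text{if $j=\ell$ and $p$ is odd},\\ \alpha_j+\alpha_{-j}&\text{otherwise.}\end{cases}$$

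**Theorem 2.1** ([19], [9, Lemma 3.5 and Theorem 3.7]) *On the weights invariant under $i\mapsto-i$, the $\beta_j$ and $h_j$ $(0\le j\le\ell)$ are the simple roots and coroots of an affine Lie algebra. Its type is $A_{2\ell}^{(2)}$ for odd $p$ and $D_{\ell+1}^{(2)}$ for even $p$. The Mullineux fixed partitions correspond bijectively to the crystal of its irreducible module of highest weight $\Lambda_0$. The bijection preserves $\operatorname{wt}$, $\varepsilon_j$ and $\varphi_j$.*

The last assertion is visible in the path model used in these papers. The bijection comes from a linear identification of weights, and $\varepsilon_j$ of a path is minus the minimum of its pairing with $h_j$.

We treat two cases together.

- In the *ordinary case* we consider all $p$-regular partitions, and put $J=I$ and $\beta_j=\alpha_j$.
- In the *fixed case* we consider Mullineux fixed partitions, and put $J=\{0,\dots,\ell\}$. Then $\kappa$ is self-conjugate, $a$ is symmetric, symmetric vectors are indexed by $J$, and $C$ means $C\cap J$.

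In either case let $W=\langle s_j\mid j\in J\rangle$ be the Weyl group and $V$ the irreducible module of highest weight $\Lambda_0$. We have $(\beta_j|\mu)=d_j\langle\mu,h_j\rangle$, where $d_j=1$ in the ordinary case and $d_j=1,4,2$ in the three lines defining $\beta_j$. Put
$$D(q)=\begin{cases}(q;q)_\infty^{p-1}&\text{in the ordinary case},\\ (q^2;q^2)_\infty^{\ell}&\text{in the fixed case, $p$ odd},\\ (q^2;q^2)_\infty^{\ell}\,(q;q^2)_\infty&\text{in the fixed case, $p$ even},\end{cases}$$
where $(t;q)_\infty=\prod_{n\ge0}(1-tq^n)$.

**Theorem 2.2** *Let $\mu\in\Lambda_0+\sum_j\mathbb Z\beta_j$.*

*(i) $\dim V_\mu$ is the coefficient of $q^{-(\mu|\mu)/2}$ in $1/D(q)$. In the fixed case with $p$ odd, $(\mu|\mu)/2$ is even.*

*(ii) Suppose that $\nu$ and $\nu+\mu$ are dominant integral weights, and put $x=\nu+\rho$. The number of crystal elements of weight $\mu$ with $\varepsilon_j\le\langle\nu,h_j\rangle$ for all $j$ is*
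$$\sum_{u\in W}\operatorname{sgn}(u)\dim V_{\mu+x-ux}.$$

Part (i) is [12, Lemma 12.6 and Proposition 12.13]. In (ii), the number is the multiplicity of $V(\nu+\mu)$ in $V(\nu)\otimes V$ by the tensor product rule [15], and the Weyl–Kac formula gives the sum.

## 3 Cores and weights for prescribed normal nodes

Consider the cycle with vertex set $I$ and edges $\{i,i+1\}$; for $p=2$ it has two parallel edges. For an acyclic orientation $O$ of the subgraph induced on $C$, put
$$\omega_O=\sum_{i\to\cdots\to j}a_ib_j .$$
The sum is over all directed paths in $O$, including those of length 0. Let $\omega$ be the minimum of the $\omega_O$. If $C$ is empty, then $\omega=0$.

**Theorem 3.1** *Let $p\ge2$, let $\kappa$ be a $p$-core and let $0\ne a\in\mathbb N^I$. There is a $p$-regular partition $\lambda$ with core $\kappa$, weight $w$ and $\varepsilon(\lambda)=a$ if and only if*
$$a\ge\varepsilon(\kappa)\quad\text{and}\quad w\ge\omega .$$
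*The number of these partitions is weakly increasing in $w$. For $a\ge\varepsilon(\kappa)$ and $w=\omega$, it is the number of acyclic orientations $O$ with $\omega_O=\omega$.*

**Example.** Take $p=3$, $\kappa=\emptyset$ and $a=(0,1,1)$. Then $b=(1,1,1)$ and $C=\{1,2\}$, and both orientations give $\omega_O=3$. The two partitions of weight 3 are $(6,3)$ and $(3^2,2,1)$.

For $p=2$, $\kappa=\emptyset$ and $a=(1,1)$, the two orientations give 5 and 7. The partition of weight 5 is $(5,3,2)$.

We assume from now on that $a\ge\varepsilon(\kappa)$, since $b\ge0$ is necessary. The next two propositions hold in both the ordinary and the fixed case. Let $G(q)$ be the generating function, by weight, of the partitions under consideration with core $\kappa$ and $\varepsilon(\lambda)=a$.

For weights $x,y$ and $u\in W$ put
$$E_u(x,y)=(x-ux\,|\,y).$$
If $u=s_{j_1}\cdots s_{j_n}$ is a reduced word and $x_j=\langle x,h_j\rangle$, then
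$$x-ux=\sum_{t=1}^n x_{j_t}\,s_{j_1}\cdots s_{j_{t-1}}\beta_{j_t},$$
and the roots in this sum are positive. Let $\operatorname{supp}u=\{j_1,\dots,j_n\}$. We obtain
$$E_u(x,y)=\sum_{i,j\in\operatorname{supp}u}k_{ij}\,x_iy_j,\qquad k_{ij}\in\mathbb N,\quad k_{jj}\ge1. \tag{3.1}$$
For the last inequality, look at the first occurrence of $j$ in the word. In particular we may regard $x$ and $y$ as vectors indexed by $J$. If their entries are positive integers, then $E_u(x,y)\ge n$, so the sums below are formal power series.

Write $\mathbf 1_S$ for the indicator vector of $S\subseteq J$, and $\mathbf 1=\mathbf 1_J$.

**Proposition 3.2** *We have*
$$G(q)=\frac1{D(q)}\sum_{S\subseteq C}(-1)^{|S|}\sum_{u\in W}\operatorname{sgn}(u)\,q^{E_u(a+\mathbf 1-\mathbf 1_S,\ b+\mathbf 1-\mathbf 1_S)} .$$

**Proof.** Apply Theorem 2.2 with $\nu=\sum_{i\in I}a_i\Lambda_i$ and $\mu=\operatorname{wt}\kappa-w\delta$. Put $y=x+\mu$, so that $x$ and $y$ have entries $a+\mathbf 1$ and $b+\mathbf 1$. Since $(x-ux|x-ux)=2(x-ux|x)$, we have
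$$-\tfrac12(\mu+x-ux\,|\,\mu+x-ux)=w-E_u(x,y).$$
Hence the partitions with core $\kappa$ and $\varepsilon(\lambda)\le a$ have generating function
$$\frac1{D(q)}\sum_{u\in W}\operatorname{sgn}(u)\,q^{E_u(a+\mathbf 1,\,b+\mathbf 1)} . \tag{3.2}$$
In the fixed case with $p$ odd, this argument applies to even $w$. Both sides then contain only even powers of $q$, by Theorem 2.2(i).

By (2.1), it remains to exclude the partitions with $\varepsilon_j(\lambda)\le a_j-1$ for some $j\in C$. Inclusion and exclusion gives the formula. $\diamond$

Formula (3.2) is the classical expression for a branching function; see [13]. The point for us is that the lowest term of $G$ can be found in spite of the signs.

A *Coxeter element of $C$* is a product of the $s_j$, $j\in C$, each taken once. These elements correspond bijectively to the acyclic orientations of the Dynkin diagram on $C$: direct each edge from the reflection applied earlier to the one applied later.

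**Proposition 3.3** *The lowest power of $q$ in $G(q)$ has exponent $\min_cE_c(a,b)$, where $c$ runs through the Coxeter elements of $C$. Its coefficient is the number of $c$ attaining the minimum. Moreover,*
$$E_c(a,b)=\sum_{k_0\to\cdots\to k_n}a_{k_0}b_{k_n}\,d_{k_n}\prod_{t=1}^n|\langle\beta_{k_{t-1}},h_{k_t}\rangle| , \tag{3.3}$$
*where the sum is over the sequences of vertices of directed paths in the orientation belonging to $c$.*

**Proof.** Consider the terms $(S,u)$ in Proposition 3.2. If $j\in C\setminus\operatorname{supp}u$, then adding $j$ to $S$ or removing it changes only the sign, by (3.1). We may therefore discard all $u$ whose support does not contain $C$.

Put $x=a+\mathbf 1-\mathbf 1_C$ and $y=b+\mathbf 1-\mathbf 1_C$. These vectors have positive entries and agree with $a$ and $b$ on $C$. By (3.1), a remaining term with $S\ne C$ has exponent at least $E_u(x,y)+3$.

If $\gamma$ is a positive real root and $s_\gamma v$ is longer than $v$, then $v^{-1}\gamma$ is positive. Thus
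$$E_{s_\gamma v}(x,y)-E_v(x,y)=\langle x,v^{-1}\gamma^\vee\rangle\,(\gamma|y) \tag{3.4}$$
is a product of two positive integers. So $E_u(x,y)$ is strictly increasing in the Bruhat order.

By the subword property, every remaining $u$ lies above or is equal to a Coxeter element of $C$. The least exponent therefore occurs only in terms $(C,c)$ with $c$ a Coxeter element. Each such term has sign $(-1)^{|C|}\operatorname{sgn}(c)=+1$. As $D(0)=1$, this proves the first two assertions.

Finally write $x-cx=\sum_{j\in C}n_j\beta_j$. Applying the reflections one at a time gives
$$n_j=a_j+\sum_{k\to j}|\langle\beta_k,h_j\rangle|\,n_k .$$
Solving this recursion and using $E_c=\sum_jd_jn_jb_j$ gives (3.3). $\diamond$

It remains to fill in the larger weights. Shchigolev [20] compares a partition with its core by removing highest rim $p$-hooks. We go in the opposite direction, and choose a hook which changes none of the $\varepsilon_i$.

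**Lemma 3.4** *Let $\lambda=(l^t,\lambda_{t+1},\dots)$ be a nonempty $p$-regular partition, where $l>\lambda_{t+1}$. Put*
$$\lambda^+=\bigl(l+p-t+1,\ (l+1)^{t-1},\ \lambda_{t+1},\dots\bigr).$$
*Then $\lambda\mapsto\lambda^+$ is an injection on the nonempty $p$-regular partitions. It preserves the core and $\varepsilon$, and raises the weight by 1.*

**Proof.** Since $t<p$, the first part of $\lambda^+$ is at least $l+2$, and $\lambda^+$ is $p$-regular. In the set $\{\lambda_s-s\mid s\ge1\}$, the element $l-t$ has been replaced by $l-t+p$, which is the new maximum. So a rim $p$-hook has been added, and $\lambda$ can be recovered from $\lambda^+$.

The addable and removable nodes below row $t$ are unchanged. We list those in the first $t$ rows by residue and sign. For $\lambda$ they are
$$l\,{+},\quad (l-t)\,{-}.$$
For $\lambda^+$ the list is the same if $t=1$. If $t>1$, it is
$$(l-t+1)\,{+},\quad (l-t)\,{-},\quad l\,{+},\quad (l-t+1)\,{-}.$$
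For $1<t<p$ the residues $l$, $l-t$, $l-t+1$ are distinct. The only change is thus a pair $+-$ at the beginning of one signature. $\diamond$

**Proof of Theorem 3.1.** In the ordinary case, (3.3) says that $E_c(a,b)=\omega_O$. The factor 2 occurring for $p=2$ counts the two parallel edges. Proposition 3.3 gives the least weight and the number of partitions of that weight. Since $a\ne0$, these partitions are nonempty, and Lemma 3.4 gives the rest. $\diamond$

**Remark.** For $a=e_\alpha$, the condition $a\ge\varepsilon(\kappa)$ says that $\kappa$ is empty or a rectangle with removable node of residue $\alpha$, as in [1, Theorem 3.5]. For a rectangle we get $\omega=0$. For the empty core we get $\omega=1$ if $\alpha\ne0$, and $\omega=2$ if $\alpha=0$.

In general, the paths of length 0 alone show that every $p$-regular partition has weight at least $\sum_i\varepsilon_i(\lambda)\varphi_i(\lambda)$.

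## 4 Mullineux fixed partitions with prescribed normal nodes

From now on $p\ge3$, and we are in the fixed case. For $i,j\in J$ put
$$m(i,j)=\begin{cases}4&\text{if $p$ is odd and }\ell\in\{i,j\},\\ 1&\text{if }i=j\in\{0,p/2\},\\ 2&\text{otherwise.}\end{cases}$$
Consider the path graph with vertices $0,1,\dots,\ell$. Define
$$\omega^f=\min_O\sum_{i\to\cdots\to j}m(i,j)\,a_ib_j ,$$
where $O$ runs through the orientations of the subgraph induced on $C$. Paths of length 0 are again included.

For even $p$, let $r$ be the largest $j\in J$ such that $a_j+b_j>0$ or $j-1\in C$, and put $g=\ell-r$.

**Theorem 4.1** *Let $\kappa$ be a self-conjugate $p$-core, and let $a\ne0$ be symmetric with $a\ge\varepsilon(\kappa)$. The set of weights of the Mullineux fixed partitions with core $\kappa$ and $\varepsilon(\lambda)=a$ is as follows.*

*(i) For odd $p$ it is $\omega^f+2\mathbb N$, except when $\kappa=(\ell^\ell)$ and $a=e_0$. In that case it is $\{0,4,6,8,\dots\}$.*

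*(ii) For even $p$ it is $(\omega^f+2\mathbb N)\cup(\omega^f+2g+1+2\mathbb N)$.*

The hypotheses on $\kappa$ and $a$ are necessary for a nonempty fixed partition to exist, so this covers all cases. Part (i) with $a=e_0$ is essentially [1, Theorem 4.3].

We first identify the least weight. For adjacent $i,j\in J$ we have $|(\beta_i|\beta_j)|=2$, except that $|(\beta_{\ell-1}|\beta_\ell)|=4$ for odd $p$. Also $d_j=2$ for $0<j<\ell$. Since $\langle\beta_i,h_j\rangle=(\beta_i|\beta_j)/d_j$, the coefficient of a path from $i$ to $j$ in (3.3) is $m(i,j)$. By Proposition 3.3,
$$\text{the least weight is }\omega^f. \tag{4.1}$$

The map in Lemma 3.4 does not preserve Mullineux fixed points. For the larger weights we use Kang's model of the twisted crystal.

Put $P=2\ell+1$ for odd $p$ and $P=2\ell+2$ for even $p$. For $1\le i\le\ell$, a positive integer has *letter* $i$ or $\bar i$ if it is congruent to $i$ or $-i$ modulo $P$, respectively. Multiples of $P$ have letter $\circ$. For even $p$, integers congruent to $\ell+1$ have letter $*$.

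A *wall* is a partition $\pi$ in which only parts with letter $\circ$ or $*$ may be repeated. It is *reduced* if $\pi_s-\pi_{s+1}\le P$ for every part $\pi_s$, with strict inequality when $\pi_s$ has letter $\circ$ or $*$. Here the last part is followed by 0. We write $t\in\pi$ if $t$ is a part of $\pi$.

The $j$-signature of a wall is obtained by reading its parts in increasing order, using the following table.

| $j$ | contributions of the letters |
|---|---|
| $0$ | begin with one $+$; then $--$ for $1$, $++$ for $\bar1$, $-+$ for $\circ$ |
| $0<j<\ell$ | $+$ for $j$ and $\overline{j+1}$; $-$ for $j+1$ and $\bar j$ |
| $\ell$, $p$ odd | $+$ for $\ell$; $-$ for $\bar\ell$ |
| $\ell$, $p$ even | $++$ for $\ell$; $--$ for $\bar\ell$; $-+$ for $*$ |

These signatures define $\varepsilon(\pi)$ and $\varphi(\pi)$. The following is Kang's realization [14, §§5–7], combined with Theorem 2.1 as in [9]. We have stated the signature rule in the form given by Kang's isomorphism with the path crystal.

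**Theorem 4.2** *There is a bijection $\lambda\mapsto\pi$ from Mullineux fixed partitions to reduced walls which preserves $\varepsilon_j$ and $\varphi_j$ for $j\in J$. If $\operatorname{wt}\lambda=\Lambda_0-\sum n_j\beta_j$, then $|\pi|=\sum n_j$.*

Let $\xi_i(\pi)$ be the number of parts with letter $i$ minus the number with letter $\bar i$. The entries of $\varphi(\pi)-\varepsilon(\pi)$ are
$$1-2\xi_1,\quad\xi_1-\xi_2,\quad\dots,\quad\xi_{\ell-1}-\xi_\ell,\quad
\begin{cases}\xi_\ell&(p\text{ odd}),\\2\xi_\ell&(p\text{ even}).\end{cases} \tag{4.2}$$
Thus prescribing the core amounts to prescribing $\xi$.

Give the parts $nP\pm i$ $(1\le i\le\ell)$ and $nP$ the *cost* $2n$. For even $p$, give $nP+\ell+1$ the cost $2n+1$. Let $\operatorname{cost}(\pi)$ be the total cost, and define the *weight* of any wall by
$$w(\pi)=\operatorname{cost}(\pi)-\sum_i\xi_i(\xi_i-1). \tag{4.3}$$

**Lemma 4.3** *The bijection in Theorem 4.2 preserves weights. Every wall which is not reduced can be replaced by a reduced wall of smaller weight with the same $\varepsilon$ and $\varphi$.*

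**Proof.** If the condition for being reduced fails at $s$, subtract $P$ from $\pi_1,\dots,\pi_s$. The result is a wall of smaller cost. Its sequence of letters is unchanged, except that some initial letters $\circ$ may disappear. Their removal does not change $\varepsilon$ or $\varphi$, since $+-+\sim+$. Repeating this proves the second assertion.

We have $|\pi|=\sum i\xi_i+\frac P2\operatorname{cost}(\pi)$. The coefficients of $\delta$ in terms of the $\beta_j$ add up to $P/2$. By Theorem 4.2, the weight of $\lambda$ is therefore $\operatorname{cost}(\pi)$ minus the least cost of a reduced wall with the same $\xi$.

If $\xi_i\ge0$, there are at least $\xi_i$ distinct parts with letter $i$, and they cost at least $\xi_i(\xi_i-1)$. If $\xi_i<0$, the parts with letter $\bar i$ give the same bound. Taking just the smallest such parts attains all these bounds. The resulting wall is reduced, by the first paragraph. $\diamond$

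**Lemma 4.4** *Let $\pi$ be a nonempty reduced wall. There is a reduced wall with the same $\varepsilon$ and $\varphi$ and with weight $w(\pi)+2$, unless $p$ is odd and $\pi=(\ell,\ell-1,\dots,1)$. In that case there is one with weight $w(\pi)+4$.*

**Proof.** To raise the weight by 2, we must raise $|\pi|$ by $P$ and keep the signatures up to equivalence. Note that inserting a part $t<\pi_1+P$ in a reduced wall keeps it reduced, provided the result is a wall.

Suppose that $1\notin\pi$, or that one of $P-1,P,P+1$ is a part. Insert a part $P$. This inserts $-+$ in the 0-signature directly after a $+$ or directly before a $-$, so we are done.

If $p$ is even and $\ell\in\pi$, insert two parts $\ell+1$. This inserts $-+-+$ in the $\ell$-signature directly after a $+$, and again we are done.

We may now assume that
$$1\in\pi,\qquad P-1,\ P,\ P+1\notin\pi,\qquad \ell\notin\pi\ \text{ if $p$ is even}.$$
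Let $j\le\ell$ be maximal such that $i\in\pi$ and $P-i\notin\pi$ for all $1\le i\le j$. Let $k\in\{1,\dots,j\}$ be maximal with $P+k\notin\pi$. Consider two operations:

(A) replace the part $k$ by $P+k$;

(B) insert the parts $P-k$ and $P+k$.

They affect only initial segments of the $(k-1)$-signature and the $k$-signature, as follows.

| signature | $\pi$ | after (A) | after (B) |
|---|---|---|---|
| $k-1$, if $k=1$ | $+--$ | $+--$ | $+--++--$ |
| $k-1$, if $k>1$ | $+-[+]$ | $+[+]-$ | $+-+[+]-$ |
| $k$, if $k<j$ | $+--$ | $-+-$ | $+--+-$ |
| $k$, if $k=j$ | $\sigma$ | $\sigma$, provided $j+1\notin\pi$ | $\sigma-+$ |

Here $[+]$ is present exactly when $P+k-1\in\pi$. The third row includes the contribution of the part $P+k+1$. By the maximality of $j$, the word $\sigma$ is $+$, $++$ or $+-+$.

In every row the words are equivalent. So (B) always preserves $\varepsilon$ and $\varphi$, and (A) does so if $j+1\notin\pi$. Since $2k<P$, operation (B) gives a reduced wall. It raises the size by $2P$.

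**Case 1.** $j+1\in\pi$.

Then $j<\ell$ and $P-j-1\in\pi$. Let $n\le\ell$ be maximal such that $i,P-i\in\pi$ for all $j<i\le n$. Delete the parts $n$ and $P-n$.

In the $(n-1)$-signature this deletes $-+$ directly after a $+$. In the $n$-signature it deletes the two outer signs of a segment $+-$, $+--$ or $++-$; here we use that $n<\ell$ for even $p$. Thus $\varepsilon$ and $\varphi$ are unchanged, and so are $j$ and $k$.

Now apply (B). The total increase in size is $P$. The result can also be obtained by applying (B) first and then deleting two parts lying between the parts $k$ and $P-k$. Hence it is reduced.

**Case 2.** $j+1\notin\pi$ and $\pi\ne(j,\dots,1)$.

Apply (A). We must check that the result is reduced. Let $t$ be the smallest part greater than $j$.

If $k<j$, deleting $k$ creates a difference $2<P$. If $k=j$, then $t\le P+j$ and $t\ne P+j$, so the new difference $t-(j-1)$ is at most $P$. In case of equality we have $j>1$, because $P\notin\pi$. Then $t$ has letter $j-1$, and the difference $P$ is allowed.

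So the deletion leaves a reduced wall. As $P+k<P+t$, we may insert $P+k$.

**Case 3.** $\pi=(j,\dots,1)$.

If $j<\ell$, insert $j+1$ and $P-j-1$. The $j$-signature changes from $+$ to $+-+$. The $(j+1)$-signature changes from the empty word to $+-$ or $++--$.

If $j=\ell$, then $p$ is odd and we are in the exceptional case. Operation (B) raises the weight by 4. $\diamond$

For even $p$ we still have to find the least weight of the other parity.

**Lemma 4.5** *Let $p$ be even, with $\kappa$ and $a$ as in Theorem 4.1. The least weight $w\not\equiv\omega^f\pmod2$ which occurs is $\omega^f+2g+1$.*

**Proof.** *Step 1: the case $g=0$.* We have $1/D(q)=1+q+\cdots$. It is therefore enough to show that no negative term remaining in the proof of Proposition 3.3 has exponent $\omega^f+1$.

Such a term must be $(C,u)$ with $u=s_\gamma c$, where $c$ is a Coxeter element of $C$ and both factors in (3.4), with $v=c$, are 1. This forces
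$$\gamma=\beta_j,\qquad c^{-1}\beta_j=\beta_k,\qquad d_j=y_j=x_k=1$$
for some $j,k\in J$. In particular $j\in\{0,\ell\}$.

For these $j$, all integers $\langle\beta_i,h_j\rangle$ are even. Hence $W$ preserves the parity of the coefficient of $\beta_j$ in the root lattice, and $k=j$. Thus $c$ fixes $\beta_j$. Since the simple roots are linearly independent, every $s_i$ with $i\in C$ fixes $\beta_j$. So $j$ is neither in $C$ nor adjacent to $C$.

Now $x_j=y_j=1$ means that $a_j=b_j=0$. For $j=0$ this contradicts (4.2), which shows that $b_0-a_0$ is odd. For $j=\ell$ it contradicts $g=0$.

*Step 2: the lower bound for $g>0$.* Here $r\notin C$. Also $r\ge1$, since $r=0$ would give $b_0=a_0+1$ and then $a=0$. For $i>r$ we have $a_i=b_i=0$, and so $\xi_i=0$ by (4.2).

Let $\pi$ be a wall with $\varepsilon(\pi)=a$ and $\varphi(\pi)=b$. For an initial segment of its increasing sequence of parts, let $\xi'$ denote the corresponding counts. Since $\varepsilon_i(\pi)=0$ for $i>r$, we have
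$$\xi'_{r+1}\ge\dots\ge\xi'_\ell\ge0,$$
and $\xi'_\ell\ge1$ if the next part has letter $*$.

Delete all parts with letter $*$, $i$ or $\bar i$, where $i>r$. This preserves $\xi$ and the $j$-signatures for $j<r$, and makes those for $j>r$ empty. It replaces
$$\varepsilon_r=\max(\xi'_{r+1}-\xi'_r)\quad\text{by}\quad\max(-\xi'_r),$$
which is no larger. By (2.1), the new wall still has $\varepsilon=a$ and $\varphi=b$. So its weight is at least $\omega^f$.

If $\pi$ has a letter $*$, the inequalities above show that every letter $i>r$ occurs. As $\xi_i=0$, so does $\bar i$. The deleted parts then cost at least $2g+1$, whence
$$w(\pi)\ge\omega^f+2g+1.$$
By (4.3), the parity of $w(\pi)$ is that of the number of letters $*$. It follows that $\omega^f$ is even and that all odd weights are at least $\omega^f+2g+1$. The deletion also shows that a wall of weight $\omega^f$ uses only the letters $\circ$, $i$, $\bar i$ with $i\le r$.

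*Step 3: for $g>0$, there is a wall $\pi$ with $\varepsilon(\pi)=a$, $\varphi(\pi)=b$ and weight $\omega^f$ such that $a_r>0$ or $r\in\pi$.*

If $r=1$, take any reduced wall of weight $\omega^f$ with these $\varepsilon$ and $\varphi$. Its smallest part is 1 or $P-1$, and the latter gives $a_1>0$.

If $r\ge2$, pass to $p'=2r$, with period $P'=2r+2$, and put
$$a'=(a_0,\dots,a_{r-1},2a_r),\qquad b'=(b_0,\dots,b_{r-1},2b_r).$$
By (4.2), $b'-a'$ belongs to the $p'$-core with vector $(\xi_1,\dots,\xi_r)$. The set $C$ and the number $\omega^f$ are unchanged, while the new value of $g$ is 0. By Step 1 there is a wall $\pi'$ for $p'$ with $\varepsilon=a'$, $\varphi=b'$ and odd weight $\omega^f+1$. It has a part with letter $*$.

Deleting all such parts does not increase $\varepsilon_r$, so by (2.1) it preserves $a'$ and $b'$. It can therefore lower the weight by at most 1. Hence there is exactly one such part, and it is $r+1$. Its minus sign shows that $a_r>0$ or $r\in\pi'$.

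Delete this part, and replace each $nP'\pm i$ by $nP\pm i$ and each $nP'$ by $nP$. We obtain a wall $\pi$ for $p$ of weight $\omega^f$. The $j$-signatures for $j<r$ are unchanged, and each double sign in the $r$-signature becomes a single sign. So $\pi$ is as required.

*Step 4: the construction for $g>0$.* In the wall from Step 3, insert the parts
$$r+1,\ r+2,\ \dots,\ P-r-1 .$$
Their total cost is $2g+1$. The $j$-signatures for $j>r$ become $+-+-$ or $++-+--$, both equivalent to the empty word.

The $r$-signature receives a pair $-+$. If $r\in\pi$, this pair comes directly after a $+$. Otherwise it comes at the beginning of a signature with $\varepsilon_r=a_r>0$. In both cases $\varepsilon$ and $\varphi$ are unchanged.

The new wall has weight $\omega^f+2g+1$. The reduction in Lemma 4.3 would lower this by a positive even number, which Step 2 excludes. So the wall is reduced. $\diamond$

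**Proof of Theorem 4.1.** The least weight is given by (4.1). For even $p$, Lemmas 4.4 and 4.5 give (ii).

For odd $p$ all weights are even, by (4.3). The wall $(\ell,\dots,1)$ has weight 0 and $\varepsilon=e_0$, and by (4.2) it corresponds to the core $(\ell^\ell)$. For every other pair $(\kappa,a)$, Lemma 4.4 gives all of $\omega^f+2\mathbb N$.

For the exceptional pair, Lemma 4.4 gives weight 4, and from there all larger even weights. Weight 2 does not occur, by [1, Theorem 4.3] or by Theorem 5.1 below. $\diamond$

**Remark.** For an odd prime $p$, the reduced walls are the restricted $p$-strict partitions, which govern the modular branching of spin representations of $S_n$ [3]. Theorem 4.1(i) therefore also answers the corresponding question for spin blocks.

## 5 The number of Mullineux fixed JS-partitions

The type of a Mullineux fixed JS-partition is 0 or $p/2$. The second possibility does occur for even $p$, for instance for $(3,1)$ when $p=4$; thus section 4 of [1] should be read with $p$ odd. For type 0, the core is $(j^j)$ with $0\le j\le\ell$, where $j=0$ means the empty core.

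Let $f_j(w)$ be the number of Mullineux fixed partitions with core $(j^j)$ and weight $w$ which are JS-partitions of type 0 or are empty.

**Theorem 5.1** *For $p\ge3$ and $0\le j\le\ell$,*
$$\sum_{w\ge0}f_j(w)q^w=\frac1{(q^2;q^2)_\infty}\sum_{n\in\mathbb Z}(-1)^{pn}q^{(p+2)n^2+(2j+1)n}.$$
*In particular, for odd $p$, $f_j(2w)$ is the number of partitions of $w$ into parts not congruent to $0$ or $\pm(\ell+1-j)$ modulo $p+2$.*

*For even $p$, the Mullineux fixed JS-partitions of type $p/2$ have empty core. The number of those of weight $w\ge1$ is the number of partitions of $w$ into distinct parts.*

For odd $p$ these are the products in Gordon's theorem [7]. The part 1 is forbidden only when $j=\ell$, and this accounts for the missing weight in [1]. We claim no novelty for the series as branching functions. For $D_{\ell+1}^{(2)}$ they appear in [10, (B.9)], and for odd $p$ they belong to the twisted sectors of the parafermion theories of [21]. We include a derivation valid for both parities.

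**Proof.** The required series is (3.2) with $a=e_0$ and $b=e_j+e_{-j}$. Put $m=p+1$ and $K=p+2$. These are the levels of the weights $x$ and $y$ with entries $a+\mathbf 1$ and $b+\mathbf 1$.

For a symmetric weight $\nu$, define $\bar\nu\in\mathbb R^\ell$ by
$$\bar\nu_1=\tfrac12\langle\nu,h_0\rangle,\qquad \bar\nu_{i+1}-\bar\nu_i=\langle\nu,h_i\rangle\quad(1\le i<\ell).$$
On weights of level $m$, the reflection $s_0$ negates $\bar\nu_1$, the reflection $s_i$ exchanges $\bar\nu_i$ and $\bar\nu_{i+1}$, and $s_\ell$ replaces $\bar\nu_\ell$ by $m-\bar\nu_\ell$. For weights of level 0 we have $(\nu|\nu)=2|\bar\nu|^2$.

Put $Y=\{\frac12,\frac32,\dots,\ell+\frac12\}$ and $v=j+\frac12$. Then $\bar x=(1,\dots,\ell)$, and $\bar y$ lists $Y\setminus\{v\}$ in increasing order. Write $X=\overline{ux}$. Comparing the norms of the level 0 weights $Kux-my$ and $Kx-my$ gives
$$E_u(x,y)=\frac Km\bigl(|X|^2-|\bar x|^2\bigr)-2(X-\bar x)\cdot\bar y .$$

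Set $z=q^{2K}$, $t_k=q^{2\bar y_k}$ and $\theta(t)=(t;z)_\infty(z/t;z)_\infty$. The sum in (3.2) is then the left side of Macdonald's identity [17]
$$\sum_{u\in W}\operatorname{sgn}(u)\,z^{(|X|^2-|\bar x|^2)/2m}\prod_kt_k^{\,k-X_k}
=(z;z)_\infty^\ell\prod_{i<k}\theta(t_k/t_i)\,\theta(t_it_k)\prod_k\frac{\theta(t_k^2)}{\eta(t_k)} . \tag{5.1}$$
For $m=2\ell+2$ the type is $C_\ell^{(1)}$ and $\eta(t)=1$. For $m=2\ell+1$ the type is $A_{2\ell}^{(2)}$ and $\eta(t)=\theta(-z^{1/2}t)$.

Put $[n]=\theta(q^{2n})$ for $0<n<K$, and extend this notation with period $K$. Then $[n]=[-n]$. Define
$$Z=\prod_{n=1}^{K-1}[n]=\frac{(q^2;q^2)_\infty^2}{(z;z)_\infty^2},\qquad B=\prod_{s\in Y}[2s],$$
$$\Pi=B\prod_{\substack{s,s'\in Y\\ s<s'}}[s'-s][s'+s],\qquad \Pi_0=\prod_{s\in\pm Y,\ s\ne v}[v-s].$$
Apart from the factors $\eta$, the right side of (5.1) is $(z;z)_\infty^\ell\,\Pi/\Pi_0$. The product of $[s-s']$ over all ordered pairs of distinct elements of $\pm Y$ is $\Pi^4/B^2$.

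If $p$ is odd, then $\pm Y$ represents every class of $\mathbb Z+\frac12$ modulo $K$ except that of $K/2$. Hence
$$\Pi_0=Z/[K/2-v],\qquad B^2=Z,\qquad\Pi^4/B^2=Z^{K-2},$$
and so $\Pi=Z^{(\ell+1)/2}$.

If $p$ is even, then $\pm Y$ represents every class. Hence
$$\Pi_0=Z,\qquad B=(q^2;q^4)_\infty^2,\qquad\Pi^4/B^2=Z^K,$$
and so $\Pi=Z^{(\ell+1)/2}(q^2;q^4)_\infty$. In this case we also have $\prod_{s\in Y}\eta(q^{2s})=(-q;q^2)_\infty$ and $\eta(q^{2v})=\theta(-q^{K-2v})$.

In both cases, dividing (5.1) by $D(q)$ gives
$$\frac{(z;z)_\infty\ \theta\bigl((-1)^{p+1}q^{\,p+1-2j}\bigr)}{(q^2;q^2)_\infty}.$$
For odd $p$ this is the asserted product. Jacobi's triple product identity gives the asserted series for all $p$.

Finally let $p$ be even, and let $\pi$ be a reduced wall with $\varepsilon(\pi)=e_\ell$. Suppose that some part has a letter other than $\circ$ and $*$, and take the smallest such part. The letter $i$ would give $\varepsilon_{i-1}>0$, the letter $\bar i$ with $i<\ell$ would give $\varepsilon_i>0$, and $\bar\ell$ would give $\varepsilon_\ell\ge2$. So all parts are multiples of $\ell+1$.

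Conversely, a nonempty reduced wall with this property has smallest part $\ell+1$ and successive differences 0 or $\ell+1$. It has $\varepsilon=e_\ell$, $\xi=0$ and weight $|\pi|/(\ell+1)$. Dividing its parts by $\ell+1$ and conjugating gives a bijection with the nonempty partitions into distinct parts. $\diamond$

## References

[1] C. Bessenrodt, J. B. Olsson, Residue symbols and Jantzen–Seitz partitions, J. Combin. Theory Ser. A 81 (1998); arXiv:math/9707222.

[2] J. Brundan, Modular branching rules and the Mullineux map for Hecke algebras of type $A$, Proc. London Math. Soc. 77 (1998).

[3] J. Brundan, A. Kleshchev, Hecke–Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$, Represent. Theory 5 (2001).

[4] O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon, T. A. Welsh, RSOS models and Jantzen–Seitz representations of Hecke algebras at roots of unity, arXiv:q-alg/9701020.

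[5] O. Foda, M. Okado, S. O. Warnaar, A proof of polynomial identities of type $\widehat{sl}(n)_1\otimes\widehat{sl}(n)_1/\widehat{sl}(n)_2$, J. Math. Phys. 37 (1996).

[6] B. Ford, A. Kleshchev, A proof of the Mullineux conjecture, Math. Z. 226 (1997).

[7] B. Gordon, A combinatorial generalization of the Rogers–Ramanujan identities, Amer. J. Math. 83 (1961).

[8] D. J. Hemmer, Generating functions for fixed points of the Mullineux map, arXiv:2402.03643.

[9] J. Hu, Mullineux involution and twisted affine Lie algebras, J. Algebra 304 (2006); arXiv:math/0512111.

[10] H. Ishikawa, A. Yamaguchi, Twisted boundary states in $c=1$ coset conformal field theories, arXiv:hep-th/0301040.

[11] M. Jimbo, K. C. Misra, T. Miwa, M. Okado, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, Comm. Math. Phys. 136 (1991).

[12] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

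[13] V. G. Kac, M. Wakimoto, Branching functions for winding subalgebras and tensor products, Acta Appl. Math. 21 (1990).

[14] S.-J. Kang, Crystal bases for quantum affine algebras and combinatorics of Young walls, Proc. London Math. Soc. 86 (2003); arXiv:math/0207283.

[15] M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991).

[16] A. Kleshchev, *Linear and projective representations of symmetric groups*, Cambridge University Press, 2005.

[17] I. G. Macdonald, Affine root systems and Dedekind's $\eta$-function, Invent. Math. 15 (1972).

[18] K. C. Misra, T. Miwa, Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$, Comm. Math. Phys. 134 (1990).

[19] S. Naito, D. Sagaki, Lakshmibai–Seshadri paths fixed by a diagram automorphism, J. Algebra 245 (2001); see also J. Algebra 251 (2002), 461–474.

[20] V. Shchigolev, On extensions and branching rules for modules close to completely splittable, arXiv:math/0408164.

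[21] A. B. Zamolodchikov, V. A. Fateev, Disorder fields in two-dimensional conformal quantum field theory and $N=2$ extended supersymmetry, Soviet Phys. JETP 63 (1986).
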